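\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,algorithm}
\usepackage[noend]{algorithmic}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\epsilon}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{condition}{Condition}

\title{Beyond scalar states: approximation schemes for convex\\ stochastic dynamic programs with two state variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Halman and Nannicini gave a fully polynomial-time approximation scheme (FPTAS) for convex stochastic dynamic programs with polyhedral actions, a scalar state and a strictly positive terminal cost. They asked whether the state can have two or more dimensions when the costs are explicit. We show that the answer depends on the noise. For two-dimensional states we give a deterministic FPTAS whenever the noise is smooth, for instance Gaussian. For arbitrary bounded noise we compute a policy that is as good, up to an exponentially small error, as the optimum under noise dilated by a factor $1+\eps$. Both results are tight unless P${}={}$NP: without smoothness or dilation the two-dimensional problem cannot be approximated within any polynomial factor, and in three dimensions neither of the two helps. For scalar states we remove the strict positivity assumption, which answers a second question of the same authors.
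\end{abstract}

\section{Introduction}

Dynamic programming turns a sequential decision problem into one small problem for each period and each state. When the states form a continuum, an efficient algorithm must summarize the value function with little data. This paper determines, for a standard convex model, the state dimensions in which such an algorithm can guarantee a small relative error.

There are $T$ periods. In period $t$ we observe a state $I_t\in\R^d$ and choose an action $x_t$ from a polytope $A_t(I_t)\subseteq\R^p$. A random vector $D_t\in\R^\ell$, the \emph{noise}, is then drawn independently of the past. We pay $g_t(I_t,x_t,D_t)$ and move to $I_{t+1}=f_t(I_t,x_t,D_t)$. The maps $f_t$ are affine, and the costs are convex and piecewise linear. Given $I_1$, the dynamic program (DP) asks for
\begin{equation}\label{eq:dp}
z^*=\inf\ \E\Big[\sum_{t=1}^T g_t(I_t,x_t,D_t)+g_{T+1}(I_{T+1})\Big].\tag{DP}
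\end{equation}
The infimum is over \emph{policies}, which select $x_t$ as a measurable function of $D_1,\dots,D_{t-1}$. The numbers $T,p,\ell$ are part of the input. An FPTAS finds a policy of expected cost at most $(1+\eps)z^*$ in time polynomial in $1/\eps$ and in the binary input size $L$.

Halman and Nannicini \cite[Thm.~6.2]{HN19} obtain an FPTAS when $d=1$, the costs are nonnegative, $g_{T+1}$ is bounded away from zero, and each noise component has bounded support with an atom at both ends. Their main open question is whether $d\ge2$ can be handled when the costs are explicit. They also ask whether $g_{T+1}$ may be allowed to vanish. We answer both questions.

\paragraph{Organization of the paper.} Sect.~\ref{s:prelim} fixes the model, and Sect.~\ref{s:hard} gives the hardness results. Sect.~\ref{s:size} shows how to compress a convex function of one or two variables. Sect.~\ref{s:exp} deals with expectations. Sect.~\ref{s:scheme} assembles the schemes, and Sect.~\ref{s:concl} lists what remains open. We first review earlier work and state our results and methods.

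\subsection{Relevance to existing literature}

The scheme of \cite{HN19} builds on the $K$-approximation sets of \cite{H09,H14}. Related schemes treat noise given by distribution oracles \cite{H20} and continuous oracle costs with a mixed additive and relative error \cite{HN22}. All of them require a scalar state. The obstacle is identified in \cite[Cor.~3.2]{HN19}: a convex function of two variables may have no short description with small relative error at every point. The signs of the costs matter as well, since with costs of both signs even the scalar problem is \#P-hard to approximate \cite{HNO18}.

For vector states, Chen, Dawande and Janakiraman \cite{CDJ14} give a pseudopolynomial scheme with additive error under $L^\natural$-convexity. Lan \cite{Lan22} bounds the complexity of dual dynamic programming; see \cite{Lec26} for the dependence on the horizon and \cite{BG26} for strongly convex costs. Lan's bounds are also for additive error, and they grow polynomially with Lipschitz constants and diameters. These can be exponential in $L$, so an FPTAS may depend only on their logarithms.

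Buchheim \cite{Buc26} recently showed that two-stage programs with a single uniform random variable are \#P-hard to solve to exponentially high accuracy. His reduction, like ours, encodes subsets by the vertices of a convex polygon. Our reductions exclude even very coarse relative approximations.

\subsection{Our contribution}

Let $z(\lambda)$ be the optimal value when each $D_t$ is replaced by its \emph{dilation} $\E D_t+\lambda(D_t-\E D_t)$. Thus $z(1)=z^*$, while $z(0)\le z^*$ is the value of a linear program (LP). A \emph{solution of value $v$} is a rational number $v$ together with a policy of expected cost at most $v$, whose actions are found by solving LPs of polynomial size. In particular $v\ge z^*$.

The results refer to Conditions \ref{c:dom}--\ref{c:fun} of Sect.~\ref{s:assume}, where smooth noise and thick ends are defined. Smooth noise includes the Gaussian, logistic and Laplace distributions. Noise with thick ends includes the distributions of \cite{HN19} and the uniform distribution. All algorithms are deterministic.

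\begin{theorem}[Two-dimensional states]\label{t:plane}
Let $d\le2$, let the costs have arbitrary sign, and let the means $\E D_t$ be given. In time $\poly(L,1/\eps,\log(1/\delta))$ one can compute a solution of value $v$, where
\begin{itemize}
\item[(a)] $v\le z^*+\eps\,(z^*-z(0))+\delta$ if the noise is smooth;
\item[(b)] $v\le z(1+\eps)+\delta$ if the noise is bounded.
\end{itemize}
In particular, for smooth noise there is an FPTAS whenever $z(0)>0$. This holds if the costs are nonnegative and $g_{T+1}$ is positive.
\end{theorem}

\begin{theorem}[Scalar states]\label{t:line}
Let $d=1$, and let the noise be bounded with thick ends. In time $\poly(L,1/\eps)$ one can compute a solution of value $v$, where
\begin{itemize}
\item[(a)] $v\le(1+\eps)z^*$ if the costs are nonnegative;
\item[(b)] $v\le z^*+\eps\,(z^*-z(0))$ if the costs have arbitrary sign and the means are given.
\end{itemize}
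\end{theorem}

\begin{theorem}[Tightness]\label{t:hard}
Fix $0<c<1$. For instances with $\ell=1$, nonnegative costs and $g_{T+1}\ge1$, it is NP-hard to distinguish $z^*\ge 2^{L^{1-c}}$ from
\begin{itemize}
\item[(a)] $z^*\le2$, when $d=p=2$ and the noise is Bernoulli;
\item[(b)] $z^*\le2$, when $d=3$ and the noise is smooth;
\item[(c)] $z(1+\frac1{4T})\le2$, when $d=3$ and the noise is Bernoulli.
\end{itemize}
\end{theorem}

For nonnegative costs and a positive terminal cost, the picture is therefore as follows. The upper left entry is the setting of \cite{HN19}.
\begin{center}
\begin{tabular}{lccc}
\toprule
& $d=1$ & $d=2$ & $d\ge3$\\
\midrule
bounded noise, compared with $z^*$ & FPTAS & NP-hard & NP-hard\\
smooth noise, compared with $z^*$ & FPTAS & FPTAS & NP-hard\\
bounded noise, compared with $z(1+\eps)$ & polynomial & polynomial & NP-hard\\
\bottomrule
\end{tabular}
\end{center}

\subsection{Techniques used}

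We avoid the lower bound of \cite{HN19} by allowing a small error in the argument of a function as well as in its value. We show that a convex function on the plane has a short approximation if its argument may be multiplied by $1\pm\eta$. The approximation is built from cutting planes \cite{Kel60}. We count the cuts by a pigeonhole argument, as in \cite{Lan22}, but with the geometrically growing classes of \cite{Woe00,H09} in place of a uniform grid.

To pay for the error in the argument, we put the origin on an optimal trajectory of the problem without noise. Shrinking any policy toward this trajectory preserves feasibility, does not increase the cost, and shrinks the noise. The error therefore amounts to a slight dilation of the noise, and a smooth distribution is almost unchanged by such a dilation.

We borrow two further devices. Costs are made nonnegative with Lagrange multipliers, as in the rotated stage costs of model predictive control \cite{DAR11}. The three-dimensional reduction uses the reflection construction of \cite{BN01,KP11}.

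\section{Preliminaries}\label{s:prelim}

\subsection{Definitions}

We write $\|\cdot\|$ for the maximum norm, $B_R=[-R,R]^d$ and $u^+=\max\{u,0\}$. A function is \emph{max-affine} if it is the maximum of a given list of rational affine functions. All input data are rational. We assume, without loss of generality, that $1/\eps$ and $1/\delta$ are positive integers.

We use standard facts about LPs \cite{Sch86}. Optimal primal and dual solutions of polynomial size can be found in polynomial time. A vertex of $\{x:Ax\ge b\}$ has norm at most $H\|b\|$, where $\log H$ is polynomial in the size of $A$. Finally, for such an $H$, Hoffman's bound holds: if $Ax\ge b$ and the system $Ax'\ge b'$ is feasible, then it has a solution with $\|x'-x\|\le H\|b'-b\|$.

\subsection{Assumptions}\label{s:assume}

\begin{condition}[Domains]\label{c:dom}
We are given inequality descriptions of polyhedra $S_t\subseteq\R^d$ and $P_t\subseteq S_t\times\R^p$, with $I_1\in S_1$. For each $I\in S_t$, the set $A_t(I)=\{x:(I,x)\in P_t\}$ is nonempty and bounded.
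\end{condition}

\begin{condition}[Random events]\label{c:noise}
The $T\ell$ noise components are independent. The cumulative distribution function (CDF) of each is given by an oracle, which evaluates it at a rational point to any requested number of bits. One of the following holds for all components $D$. The integer $\kappa$ is given in unary.
\begin{itemize}
\item[(i)] \emph{Bounded noise:} $D$ lies in a given interval $[a,b]$. We say that it has \emph{thick ends} if, in addition, for a given $\gamma>0$ and all $r\in(0,1]$,
\[
\Pr(D\le a+r(b-a))\ge\gamma r^\kappa,\qquad \Pr(D\ge b-r(b-a))\ge\gamma r^\kappa .
\]
\item[(ii)] \emph{Smooth noise:} $D$ has mean zero and a positive density $\varphi$. For every $r>0$, the function $\ln\varphi$ is $\kappa(1+r)$-Lipschitz on $[-r,r]$, and $\Pr(|D|>r)\le2e^{-r/\kappa}$.
\end{itemize}
\end{condition}

\begin{condition}[Functions]\label{c:fun}
The map $f_t$ is affine and sends $P_t\times\mathrm{support}(D_t)$ into $S_{t+1}$. The costs have the form
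\[
g_t(I,x,D)=g^I_t(I,x)+\sum_{j=1}^m g_{t,j}\big(f_{t,j}(I,x,D)\big),
\]
where the $f_{t,j}$ are affine maps into $\R^d$, and $g^I_t$, $g_{t,j}$ and $g_{T+1}$ are max-affine.
\end{condition}

We call the costs \emph{nonnegative} if $g_t^I\ge0$ on $P_t$ and $g_{t,j},g_{T+1}\ge0$ everywhere.

The explicit model of \cite{HN19} has $d=m=1$ and thick ends with $\kappa=0$. It does not require bounded action sets. However, its states and the arguments of its random costs are bounded, so the actions can be confined to a box of radius $2^{\poly(L)}$ without changing the optimum.

The affine maps absorb any shift or scaling of the noise. Smooth noise may thus have any mean, may act in only one direction, and may be exponentially small compared with the other data. Besides the distributions already named, $D=\xi+\zeta$ is smooth if $\xi\in[-1,1]$ has mean zero and $\zeta$ is an independent $N(0,1/\kappa)$ variable with $\kappa\ge3$. Indeed, $(\ln\varphi)'(u)=-\kappa\,\E[u-\xi\mid D=u]$. The tail bound is trivial for $r\le2$, and for $r>2$ it follows from the Gaussian tail bound.

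In the definition of $z(\lambda)$ we require $(I_t,x_t)\in P_t$ almost surely, and $z(\lambda)=\infty$ if no policy achieves this. Regard actions as functions of the undilated noise. Then the states are jointly affine in the policy and $\lambda$, so $z$ is convex. Replacing states and actions by their means shows that $z(0)\le z(\lambda)$. Hence $z$ is nondecreasing on $[0,\infty)$.

\subsection{An application to managing two resources}

Suppose that the distribution network of \cite[Sect.~2.3]{HN19} has two depots that may run a backlog. The state is the pair of stock levels, and the action is a capacitated flow. Each consumer contributes a shortage and disposal cost $g_{t,j}$. If supplies and demands are independent Gaussians and the plan for mean supplies and demands has positive cost, Theorem~\ref{t:plane}(a) gives an FPTAS. The size of the network and the horizon are arbitrary.

\section{Hardness results}\label{s:hard}

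We reduce from the NP-complete problem \textsc{Subset Sum}. Given positive integers $a_1,\dots,a_n$ and $b$, it asks whether $\sum_i\beta_ia_i=b$ for some $\beta\in\{0,1\}^n$. We may assume $\max_i a_i\le b\le A:=\sum_ia_i$.

For any integer $K\ge3$, we build DPs whose value is at least $K$ if the answer is yes and at most $2$ if it is no. Their size $L$ is at most $\log K$ times a polynomial in the size of the \textsc{Subset Sum} instance. Taking $\log K$ to be a sufficiently high power of that size gives $K\ge2^{L^{1-c}}$.

In the planar construction the state keeps a partial sum and its square. Rare events decide which items are added. The costs that enforce these decisions may be violated, but only on events that are much rarer still.

\begin{proof}[Proof of Theorem~\ref{t:hard}(a)]
Set
\[
B=A^2,\quad \tau=\frac1{20nA},\quad C=\frac{2K}\tau,\quad H=\frac{nB^2}\tau,\quad \gamma=\frac1{4^{n+1}n^2CH}.
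\]
There are $T=2n$ periods. The state $(s,q)$ starts at $(0,0)$ and moves to $(s,q)+x_t-(0,HD_t)$, where $D_t\in\{0,1\}$ equals $1$ with probability $\gamma$. In odd periods $x_t=0$ and there is no cost. In period $2i$ the action $x$ lies in $[0,B]^2$. With $u_i(s)=(a_i,\,2a_is+a_i^2)$, the costs are
\begin{align*}
g_{2i}&=C\gamma^{-(i-1)}\|x\|+C\gamma^{-i}\big(\|x-u_i(s)\|+B(-q/H-i)\big)^+,\\
g_{T+1}&=1+C\gamma^{-n}\big(1+2bs-b^2-q-nH\big)^+ .
\end{align*}
They are max-affine with $O(1)$ pieces. The conditions hold with $S_t=[0,tB]\times[-tH,tB]$. Put $N_t=D_1+\dots+D_t$, so that $\Pr(N_t\ge j)\le4^n\gamma^j$.

\emph{Suppose the answer is no.} In period $2i$, play $u_i(s)$ if $N_{2i-1}\ge i$, and play $0$ otherwise. Then $s$ is always a subset sum, and $q=s^2-HN_{t-1}$ at the start of period $t$. In particular $-q/H\le N_{t-1}$. We bound the three cost terms.
\begin{itemize}
\item The norm $\|x\|$ is at most $B$, and it vanishes unless $N_{2i-1}\ge i$.
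\item The positive part in $g_{2i}$ is at most $2nB$. It vanishes if $N_{2i-1}=i$, because $x=u_i(s)$. It also vanishes if $N_{2i-1}<i$, because $\|u_i(s)\|\le B$.
\item The bracket in $g_{T+1}$ equals $1-(s-b)^2+H(N_{2n}-n)$. Since $s\ne b$, it is at most $nH$, and it is nonpositive unless $N_{2n}\ge n+1$.
\end{itemize}
Hence $z^*\le1+4^nC\gamma\,(nB+2n^2B+nH)\le2$.

\emph{Suppose $\beta$ is a solution}, and assume that some policy costs at most $K$. Follow the scenario $D_{2i-1}=\beta_i$, $D_{2i}=1-\beta_i$ for $i=1,\dots,n$. Its first $2i-1$ outcomes have probability at least $\gamma^{i-1+\beta_i}/2$. If $\beta_i=0$, the first term of $g_{2i}$ forces $\|x_{2i}\|\le2K/C=\tau$. If $\beta_i=1$, then $N_{2i-1}=i$ and $-q/H-i\ge-nB/H$, so the second term forces $\|x_{2i}-u_i(s)\|\le2\tau$. In both cases $\|x_{2i}-\beta_iu_i(s)\|\le2\tau$.

Let $\sigma_i=\sum_{j\le i}\beta_ja_j$. After period $2i$ we have $|s-\sigma_i|\le2n\tau$. The second coordinate of $x_{2i}$ is therefore at most $\sigma_i^2-\sigma_{i-1}^2+4na_i\tau+2\tau$. Summing over $i$, the final state satisfies
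\[
q+nH\le b^2+6nA\tau,\qquad 2bs\ge2b^2-4nA\tau .
\]
The bracket in $g_{T+1}$ is thus at least $1-10nA\tau=1/2$. The scenario has probability at least $\gamma^n/2$, so it contributes at least $C/4>K$ to the expected cost. This is a contradiction.
\end{proof}

This construction is sensitive to small changes in the size of the noise, as Theorem~\ref{t:plane} shows it must be. A third coordinate removes the sensitivity. The resulting proof of Theorem~\ref{t:hard}(b) and (c) is longer, and we give it in Appendix~\ref{a:three}.

\section{Constructing approximations with bounded-size numbers}\label{s:size}

Throughout Sects.~\ref{s:size}--\ref{s:scheme} we have $d\in\{1,2\}$, and we use the parameters
\begin{equation}\label{eq:par}
N=T(\ell+1),\quad \eta=\frac\eps{4N},\quad \rho=(d-1)\eta,\quad \Lambda=1+(d-1)\eps,\quad \mu=\frac\delta{2(Tm+1)} .
\end{equation}
For $U\ge1$, call $\psi:\R^d\to\R$ \emph{$U$-tame} if it is convex and $U$-Lipschitz, $\psi\ge\mu$ everywhere, and $\psi(0)\le U$. Alg.~\ref{alg:comp} approximates such a function on a box $B_R$, where $R\ge1$ is an integer.

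\begin{algorithm}[ht]
\caption{\textsc{Compress}$(\psi,R)$}\label{alg:comp}
\begin{algorithmic}[1]
\STATE $\alpha\leftarrow\eta/30$; \ $h\leftarrow$ the constant function $\mu$
\LOOP
\STATE define $\hat\psi(y)=(1+\eta)\max\{h((1-\rho)y),\,h((1+\rho)y)\}$
\STATE subdivide $B_R$ into the intervals or polygons on which $\hat\psi$ is affine
\STATE \textbf{if} $\hat\psi\ge\psi$ at every vertex of the subdivision, \textbf{return} $\hat\psi$
\STATE select a vertex $y$ with $\hat\psi(y)<\psi(y)$ and a subgradient $w\in\partial\psi(y)$
\STATE round $h_y=\psi(y)+\ip w{\cdot-y}$ to an affine $\tilde h_y$ with $h_y-\alpha\mu\le\tilde h_y\le h_y$ on $B_{2R}$
\STATE $h\leftarrow\max\{h,\tilde h_y\}$
\ENDLOOP
\end{algorithmic}
\end{algorithm}

\begin{proposition}\label{p:comp}
Let $\psi$ be $U$-tame, and put $\Gamma=\log(2UR/(\eta\mu))$. Alg.~\ref{alg:comp} stops after $O((\Gamma/\eta)^{2d})$ rounds. It evaluates $\psi$ only at points with $O(\Gamma)$ bits. Its output $\hat\psi$ is $8U$-tame and max-affine, has coefficients with $O(\Gamma)$ bits, and satisfies
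\begin{equation}\label{eq:comp}
\psi(y)\le\hat\psi(y)\le(1+\eta)\max\{\psi((1-\rho)y),\,\psi((1+\rho)y)\}\qquad(y\in B_R).
\end{equation}
\end{proposition}

\begin{proof}
The rounding can be done with dyadic coefficients of $O(\Gamma)$ bits, so the vertices also have $O(\Gamma)$ bits. Each $\tilde h_y$ is $(U+1)$-Lipschitz, and $\mu\le h\le\psi$ on $B_{2R}$. This gives tameness and the upper bound in \eqref{eq:comp}. At termination the lower bound holds at the vertices, and by convexity of $\psi$ it holds on every cell. It remains to count the rounds.

Put $\beta=\alpha\mu/(UR)$. Partition $\R$ into \emph{classes}: the interval $[-\beta,\beta]$, the intervals $(\beta(1+\alpha)^j,\beta(1+\alpha)^{j+1}]$ for $j\ge0$, and their negatives. We assign a \emph{type} to each selected pair $(y,w)$.
\begin{itemize}
\item For $d=1$, the type consists of the classes of $\psi(y)$ and $w$.
\item For $d=2$, it consists of an index $i$ with $|y_i|=\|y\|$ and the classes of $\psi(y)$, $y_i$, $w_{3-i}$ and $\ip wy$.
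\end{itemize}
All these numbers have absolute value at most $2UR$, so there are $O((\Gamma/\eta)^{2d})$ types. We show that no type is selected twice.

Suppose that $(y',w')$ is selected after $(y,w)$ and has the same type. Write
\[
F=\psi(y),\quad F'=\psi(y'),\quad a=\ip wy,\quad a'=\ip{w'}{y'},\quad b=\ip w{y'} .
\]
Since $F$ and $F'$ lie in one class and exceed $\beta$, the subgradient inequality at $y'$ gives
\begin{equation}\label{eq:sub}
\ip{w'}{y-y'}\le F-F'\le\alpha F .
\end{equation}
We claim that
\begin{equation}\label{eq:claim}
b+\rho|b|\ge a-12\alpha F .
\end{equation}
Given the claim, the cut $\tilde h_y$, which is present when $y'$ is selected, yields
\[
\hat\psi(y')\ge(1+\eta)(F-a+b+\rho|b|-\alpha\mu)\ge(1+\eta)(1-13\alpha)F\ge(1+\alpha)F\ge F'.
\]
This contradicts the selection of $y'$.

\emph{Proof of the claim for $d=1$.} If $|w|\le\beta$, then $|a-b|\le2R\beta\le2\alpha F$. Otherwise $0<w/w'\le2$, and \eqref{eq:sub} gives $a-b=w(y-y')\le2\alpha F$.

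\emph{Proof of the claim for $d=2$.} Say $i=1$. If $|y_1|\le\beta$, then $\|y\|,\|y'\|\le\beta$ and $|a-b|\le2U\beta\le2\alpha F$. Otherwise $r=y_1'/y_1$ satisfies $|r-1|\le\alpha$, and $y'=ry+(0,s)$ with $|s|\le3R$. Therefore
\[
b=ra+sw_2,\qquad a'=r\ip{w'}y+sw_2' .
\]
By \eqref{eq:sub} we have $\ip{w'}y\le a'+\alpha F$. Also $|a'|\le2|a|+F$, because $a$ and $a'$ lie in one class. Hence
\[
-sw_2'\le(r-1)a'+r\alpha F\le2\alpha|a|+3\alpha F .
\]
Either $0<w_2/w_2'\le2$, or $|w_2|\le\beta$ and so $|sw_2|\le3\alpha F$. In both cases $-sw_2\le4\alpha|a|+6\alpha F$. It follows that $b\ge a-6\alpha(F+|a|)$. The map $u\mapsto u+\eta|u|$ is nondecreasing and $2$-Lipschitz, so
\[
b+\eta|b|\ge a+\eta|a|-12\alpha(F+|a|)\ge a-12\alpha F .\qedhere
\]
\end{proof}

The proof uses $d\le2$ at one point. Only one coordinate is transverse to the ray through $y$, so a bound on $-sw_2'$ transfers to $-sw_2$. With two transverse coordinates, cancellation would prevent this.

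To track the errors in the argument over repeated compressions, define for $0\le k\le N$
\[
J_k=[1-(2N-k)\rho,\ 1-k\rho],\qquad \psi^{[k]}(y)=\max_{\theta\in J_k}\psi(\theta y).
\]
The function $\psi^{[k]}$ is convex, and it equals $\psi$ when $d=1$. By \eqref{eq:par}, $J_k\subseteq[1/\Lambda,1]$. For $k<N$ we have $(1\pm\rho)J_{k+1}\subseteq J_k$, so \eqref{eq:comp} implies
\begin{equation}\label{eq:step}
\hat\psi^{[k+1]}\le(1+\eta)\,\psi^{[k]}\quad\text{on }B_R .
\end{equation}

\section{Approximating expectations}\label{s:exp}

We first replace one bounded random variable by a measure with few atoms. As in \cite{H20,HN19}, the idea is to approximate tail probabilities multiplicatively. We need neither continuity of the CDF nor atoms at the endpoints.

\begin{proposition}\label{p:noise}
Let $D\in[a,b]$ be given by a CDF oracle, and let $M\ge1$. In time polynomial in $1/\eta$, $\log(M/\mu)$ and the size of $a,b$, one can compute a nonnegative rational measure $\nu$ on $[a,b]$, with finite support, such that
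\[
\E\psi(D)\le\int\psi\,d\nu\le(1+\eta)\,\E\psi(D)
\]
for all convex $M$-Lipschitz functions $\psi:[a,b]\to[\mu,M]$. The number of bits requested from the oracle is polynomial in $\log(M/(\eta\mu))$ and the size of $a,b$.
\end{proposition}

\begin{proof}
Let $F$ be the CDF, $\alpha=\eta/20$ and $\beta=\alpha\mu/M$. Consider the coarsest dyadic grid on $[a,b]$ with step at most $\beta$. Starting from $[a,b]$, we bisect recursively. For an interval $[u,u']$ longer than one grid step, estimate
\[
\omega=\frac{F(u')-F(u)}{\min\{F(u),\,1-F(u')\}+\beta}
\]
to within $\alpha/4$, and bisect if the estimate exceeds $3\alpha/4$. Across a bisected interval, the nondecreasing function $(F+\beta)/(1-F+\beta)$ grows by a factor of at least $1+\alpha/2$. Its values lie in $[\beta/2,2/\beta]$. So $O(\alpha^{-1}\log(2/\beta))$ intervals are bisected at each depth, and the final partition has polynomial size.

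Let $D'$ be $D$ rounded up to the grid, and let $D''$ be $D$ rounded up to an endpoint of the final partition. Then $|\E\psi(D')-\E\psi(D)|\le M\beta=\alpha\mu$. Every final interval is a single grid step or has $\omega\le\alpha$. Hence, for every half-line $H$,
\[
|\Pr(D''\in H)-\Pr(D'\in H)|\le\alpha\,(\Pr(D'\in H)+\beta).
\]
By convexity, the set $\{\psi>s\}$ is the intersection of $[a,b]$ with a union of at most two disjoint half-lines. Integrating over $s\in[0,M]$ gives
\[
|\E\psi(D'')-\E\psi(D')|\le\alpha\,\E\psi(D')+2\alpha\beta M\le2\alpha\,\E\psi(D').
\]
Now compute nonnegative dyadic approximations to the masses of $D''$, with total error at most $\beta$. This changes the integral by at most $\alpha\mu$. The overall relative error is at most $5\alpha$, and dividing the masses by $1-5\alpha$ gives $\nu$.
\end{proof}

For a vector of random variables we integrate one component at a time, and compress after each. We call this routine \textsc{Expect}$(\psi,X)$.

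\begin{proposition}\label{p:exp}
Let $\psi$ be max-affine and $U$-tame. Let $X=\sum_{i=1}^\ell v_iD_i$, where $v_i\in\mathbb Q^d$ and the $D_i\in[a_i,b_i]$ are independent. If $d=2$, assume $\E D_i=0$. Put $c_i=\lceil\|v_i\|\max\{1,|a_i|,|b_i|\}\rceil$, and let $R\ge\sum_ic_i$ be a positive integer. In time polynomial in the size of the data, $1/\eta$ and $\log(1/\mu)$, one can compute a $(32R)^\ell U$-tame max-affine function $\Psi$ such that, for $y\in B_R$ and $0\le k\le N-\ell$,
\[
\E\psi(y+X)\le\Psi(y),\qquad \Psi^{[k+\ell]}(y)\le(1+\eta)^{2\ell}\,\E\psi^{[k]}(y+\Lambda X).
\]
\end{proposition}

\begin{proof}
Put $R_i=R+2(c_1+\dots+c_i)\le3R$ and $\psi_\ell=\psi$. For $i=\ell,\dots,1$, suppose that $\psi_i$ is $U_i$-tame. Take $\nu_i$ from Prop.~\ref{p:noise}, applied to $D_i$ with $M=4RU_i$, and set
\[
\chi_i(y)=\int\psi_i(y+v_iu)\,\nu_i(du),\qquad \psi_{i-1}=\textsc{Compress}(\chi_i,R_{i-1}).
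\]
The total mass of $\nu_i$ lies in $[1,2]$. So $\chi_i$ is $4RU_i$-tame and $\psi_{i-1}$ is $32RU_i$-tame. Values and subgradients of $\chi_i$ are finite sums, and the running time follows from Props.~\ref{p:comp} and~\ref{p:noise}. We return $\Psi=\psi_0$.

Let $y\in B_{R_{i-1}}$. The function $u\mapsto\psi_i(y+v_iu)$ satisfies the hypotheses of Prop.~\ref{p:noise}. Hence $\psi_{i-1}(y)\ge\chi_i(y)\ge\E\psi_i(y+v_iD_i)$. For the other direction, \eqref{eq:step} and Prop.~\ref{p:noise} give, for $k<N$,
\begin{align*}
\psi_{i-1}^{[k+1]}(y)&\le(1+\eta)^2\max_{\theta\in J_k}\E\psi_i(\theta y+v_iD_i)\\
&\le(1+\eta)^2\max_{\theta\in J_k}\E\psi_i^{[k]}(y+v_iD_i/\theta)
\ \le\ (1+\eta)^2\,\E\psi_i^{[k]}(y+\Lambda v_iD_i).
\end{align*}
The last step is trivial for $d=1$. For $d=2$, the function $\lambda\mapsto\E\psi_i^{[k]}(y+\lambda v_iD_i)$ is convex and, by Jensen's inequality, minimal at $0$. It is therefore nondecreasing for $\lambda\ge0$, and $1/\theta\le\Lambda$. The points $y+v_iD_i$ and $y+\Lambda v_iD_i$ lie in $B_{R_i}$, so both inequalities can be chained over $i$.
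\end{proof}

\section{The approximation scheme}\label{s:scheme}

\subsection{Centering the instance}

Call an instance \emph{centered} if $I_1=0$, $\E D_t=0$, $0\in P_t$, the maps $f_t$ and $f_{t,j}$ are linear, the costs are nonnegative, and $g_t^I$, $g_{t,j}$, $g_{T+1}$ vanish at the origin.

\begin{proposition}\label{p:center}
Given the means, any instance can be transformed in polynomial time into a centered one. The two instances have the same policies up to translation. For every $\lambda$, the expected cost of every policy is lowered by exactly $z(0)$.
\end{proposition}

\begin{proof}
Solve the LP that defines $z(0)$. Measure states and actions from its optimal trajectory, and the noise from its mean. Move the constant term of each $f_{t,j}$ into $g_{t,j}$. Only the conditions on the costs remain to be met.

The LP now minimizes $\sum_tg^I_t(I_t,x_t)+\sum_{t,j}g_{t,j}(y_{t,j})+g_{T+1}(I_{T+1})$ over $(I_t,x_t)\in P_t$, subject to
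\[
I_1=0,\qquad I_{t+1}=f_t(I_t,x_t,0),\qquad y_{t,j}=f_{t,j}(I_t,x_t,0).
\]
The origin is optimal. Take optimal multipliers $\pi_1$, $\pi_{t+1}$, $\pi_{t,j}$ for these equations. The Lagrangian is the sum of the functions
\begin{gather*}
g^I_t(I_t,x_t)-\ip{\pi_t}{I_t}+\ip{\pi_{t+1}}{f_t(I_t,x_t,0)}+\sum_j\ip{\pi_{t,j}}{f_{t,j}(I_t,x_t,0)},\\
g_{t,j}(y_{t,j})-\ip{\pi_{t,j}}{y_{t,j}},\qquad g_{T+1}(I_{T+1})-\ip{\pi_{T+1}}{I_{T+1}} .
\end{gather*}
These involve disjoint sets of variables. By LP duality, each is therefore minimized at the origin, over $P_t$ or $\R^d$ respectively. Subtract from each its value at the origin, and take the results as the new costs. The subtracted constants add up to $z(0)$. Along any trajectory the terms with multipliers cancel, except for a linear function of the noise, which has mean zero.
\end{proof}

\subsection{Bounded noise}

Assume that the noise is bounded and the costs are nonnegative. If $d=2$, assume also that the instance is centered.

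Actions satisfy $\|x\|\le2^{\poly(L)}(1+\|I\|)$. So the states reachable under noise $D_t$ or $\Lambda D_t$ can be bounded one period after another. Intersecting the $S_t$ with the resulting boxes preserves Conditions~\ref{c:dom} and~\ref{c:fun}, as well as $z^*$ and $z(\Lambda)$. We can then fix an integer $R=2^{\poly(L)}$ such that $B_R$ contains every $S_t$ and all values of $f_t(\cdot,\cdot,0)$ and $f_{t,j}(\cdot,\cdot,0)$ on $P_t$. We also take $R$ large enough for each call of \textsc{Expect} in Alg.~\ref{alg:main}.

\begin{algorithm}[ht]
\caption{\textsc{Scheme}$(\eps,\delta)$}\label{alg:main}
\begin{algorithmic}[1]
\STATE add $\mu$ to $g_{T+1}$ and to every $g_{t,j}$; \ $\hat z_{T+1}\leftarrow g_{T+1}$
\FOR{$t=T,\dots,1$}
\STATE $Z_t\leftarrow\textsc{Expect}(\hat z_{t+1},f_t(0,0,D_t))$
\STATE $G_{t,j}\leftarrow\textsc{Expect}(g_{t,j},f_{t,j}(0,0,D_t))$ for $j=1,\dots,m$
\STATE define $Q_t(I,x)=g^I_t(I,x)+\sum_jG_{t,j}(f_{t,j}(I,x,0))+Z_t(f_t(I,x,0))$
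\STATE $U_t\leftarrow$ an integer Lipschitz constant of $I\mapsto\min_{x\in A_t(I)}Q_t(I,x)$ on $S_t$
\STATE define $\bar z_t(I)=\min\{Q_t(I',x)+U_t\|I-I'\|:(I',x)\in P_t\}$ for $I\in\R^d$
\STATE $\hat z_t\leftarrow\textsc{Compress}(\bar z_t,R)$
\ENDFOR
\RETURN $v=\hat z_1(I_1)$ and the policy that minimizes $Q_t(I_t,\cdot)$ over $A_t(I_t)$
\end{algorithmic}
\end{algorithm}

\begin{proposition}\label{p:main}
Under these assumptions, Alg.~\ref{alg:main} returns a solution of value $v\le(1+\eps)z(\Lambda)+\delta$ in time $\poly(L,1/\eps,\log(1/\delta))$. Each oracle call requests $\poly(L,\log(1/\eps),\log(1/\delta))$ bits.
\end{proposition}

\begin{proof}
\emph{Running time.} By Hoffman's bound, we may take $U_t$ to be $2^{\poly(L)}$ times a Lipschitz constant of $Q_t$. The function $\bar z_t$ is convex, $U_t$-Lipschitz and at least $\mu$, and on $S_t$ it equals $\min_{x\in A_t(I)}Q_t(I,x)$. One LP gives its value and a subgradient at any rational point. By Props.~\ref{p:comp} and~\ref{p:exp}, each period multiplies the tameness parameter by at most $2^{\poly(L)}$. So all functions passed to the subroutines are $2^{\poly(L)}$-tame. The size of an output of \textsc{Compress} is bounded in terms of this parameter, $R$, $\eta$ and $\mu$ alone. All LPs therefore have polynomial size. The bound on the oracle precision comes from Prop.~\ref{p:noise}.

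\emph{Cost of the policy.} From here on, the costs include the added constants $\mu$. For $I\in S_t$ and the action $x$ chosen by the policy,
\[
\hat z_t(I)\ge\bar z_t(I)=Q_t(I,x)\ge\E\big[g_t(I,x,D_t)+\hat z_{t+1}(f_t(I,x,D_t))\big].
\]
By induction, the expected cost of the policy is at most $\hat z_1(I_1)=v$.

\emph{Bound on $v$.} Put $k_t=(T+1-t)(\ell+1)$ and $W_t=\hat z_t^{[k_t]}$. Let $(I,x)\in P_t$ and $\theta\in J_0$. We use three facts: $\theta(I,x)\in P_t$; the maps $f_t$ and $f_{t,j}$ commute with multiplication by $\theta$; and multiplying the argument of $g^I_t$, $g_{t,j}$ or $g_{T+1}$ by $\theta$ does not increase its value. For $d=1$ they hold because $\theta=1$. For $d=2$ they hold because the instance is centered and $0\le\theta\le1$. Since $k_t-1=k_{t+1}+\ell$, inequality \eqref{eq:step} and Prop.~\ref{p:exp} give
\begin{align*}
W_t(I)&\le(1+\eta)\max_{\theta\in J_{k_t-1}}Q_t(\theta I,\theta x)\\
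&\le(1+\eta)\Big(g^I_t(I,x)+\sum_jG_{t,j}^{[k_t-1]}(f_{t,j}(I,x,0))+Z_t^{[k_t-1]}(f_t(I,x,0))\Big)\\
&\le(1+\eta)^{2\ell+1}\,\E\big[g_t(I,x,\Lambda D_t)+W_{t+1}(f_t(I,x,\Lambda D_t))\big].
\end{align*}
Moreover $W_{T+1}\le g_{T+1}$ and $W_1(I_1)=v$. Apply the inequality along an arbitrary policy for the noise $\Lambda D_t$, and take the infimum over such policies. As $(1+\eta)^{2N}\le e^{\eps/2}\le1+\eps$, we obtain
\[
v\le(1+\eps)\big(z(\Lambda)+(Tm+1)\mu\big)\le(1+\eps)z(\Lambda)+\delta .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:plane}(b)]
Adding a dummy coordinate if necessary, let $d=2$. By Prop.~\ref{p:center} we may assume that the instance is centered, so $z(0)=0$. Apply Prop.~\ref{p:main} with $\eps/3$ in place of $\eps$, so that $\Lambda=1+\eps/3$. Since $z$ is convex and nondecreasing,
\[
v-\delta\le\Lambda z(\Lambda)\le z(\Lambda^2)\le z(1+\eps).\qedhere
\]
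\end{proof}

\subsection{Smooth noise}

\begin{proof}[Proof of Theorem~\ref{t:plane}(a)]
Again let $d=2$ and let the instance be centered. We need a solution of value at most $(1+\eps)z^*+\delta$. Collect the $n=T\ell$ noise components in one vector $D=(D_1,\dots,D_n)$. Its support is $\R^n$, so policies can be taken to be feasible for every noise vector $w\in\R^n$. The total cost $C(w)$ of any policy satisfies $0\le C(w)\le M(1+\|w\|)$, where $M=2^{\poly(L)}$.

\emph{Truncation.} Let $r\ge\kappa$ be an integer, to be fixed shortly, and put
\[
q=2e^{-r/\kappa},\qquad \eps'=\frac\eps{12n\kappa r^2},\qquad \delta'=\frac\delta4 .
\]
There is $r_i\le r$ with $\Pr(|D_i|>r_i)=q$. Let $Y_i=D_i$ if $|D_i|\le r_i$, and let $Y_i=\E[D_i\mid|D_i|>r_i]$ otherwise. Then $\E Y_i=0$ and
\[
|Y_i|\le r+q^{-1}\int_r^\infty2e^{-u/\kappa}\,du=r+\kappa\le2r .
\]
Let $\mathcal B$ be the event that $|D_i|>r_i$ for some $i$, so that $\Pr(\mathcal B)\le nq$. We run \textsc{Scheme}$(\eps',\delta')$ on the instance with noise $Y\in[-2r,2r]^n$. We choose $r$ so that two requirements hold.

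First, the oracle for $D_i$ must be able to serve as an oracle for $Y_i$; the numbers $r_i$ are then never needed. The two CDFs differ by at most $q$, and the scheme requests only $\poly(L,\log r,\log(1/\eps),\log(1/\delta))$ bits. It suffices that $r/\kappa$ exceed this bound by $2$.

Second, we require
\begin{equation}\label{eq:tail}
M\,\E\big[(1+4r+\|D\|)\mathbf 1_{\mathcal B}\big]\le\delta' .
\end{equation}
Since $\E D_i^2\le4\kappa^2$, the Cauchy--Schwarz inequality bounds the left side by $O(Mnr\sqrt q)$. Both requirements are met by some $r=\poly(L,\log(1/\eps),\log(1/\delta))$. The scheme thus runs in the stated time. Let $v'$ be the value it returns.

\emph{The policy.} Follow the computed policy while all observed noise components lie in $[-r,r]$, and take arbitrary feasible actions afterwards. Outside $\mathcal B$ we have $D=Y$. By \eqref{eq:tail}, the expected cost is at most $v:=v'+\delta'$.

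\emph{Bound on $v$.} Let $\Lambda=1+\eps'$, and let $\varphi$ be the joint density of $D$. For $\|w\|\le r$, smoothness gives
\[
\varphi(w)\le e^{n\kappa(1+2r)r\eps'}\varphi(\Lambda w)\le e^{\eps/4}\varphi(\Lambda w).
\]
Take any policy for the instance with noise $D$, and feed it the noise $\Lambda Y$. By \eqref{eq:tail} and a change of variables,
\[
\E C(\Lambda Y)\le\int_{\|w\|\le r}C(\Lambda w)\varphi(w)\,dw+\delta'\le e^{\eps/4}\,\E C(D)+\delta' .
\]
So the optimum under noise $\Lambda Y$ is at most $e^{\eps/4}z^*+\delta'$. By Prop.~\ref{p:main},
\[
v\le(1+\eps')(e^{\eps/4}z^*+\delta')+2\delta'\le(1+\eps)z^*+\delta .
\]
Undoing the centering gives (a). If $z(0)>0$ in the original instance, then $z(0)\ge2^{-\poly(L)}$ because it is the value of an LP. Choosing $\delta\le\eps z(0)$ gives the FPTAS.
\end{proof}

\subsection{Scalar states without strict positivity}

For $d=1$ we have $\Lambda=1$, and only the additive term $\delta$ has to be removed. We show that $z^*$ is either zero or at least $2^{-\poly(L)}$, and that a single LP decides which.

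\begin{proof}[Proof of Theorem~\ref{t:line}]
Part (b) follows from (a) and Prop.~\ref{p:center}, so let the costs be nonnegative. Consider the LP that minimizes $\omega$ over intervals $[l_t,u_t]$ and actions $x_t^l,x_t^u$, under the following constraints. We require $l_1=u_1=I_1$, and $g_{T+1}\le\omega$ at $l_{T+1}$ and at $u_{T+1}$. For $t\le T$, for $(I,x)\in\{(l_t,x_t^l),(u_t,x_t^u)\}$, and for each corner $c$ of the given box containing $D_t$, we require
\[
(I,x)\in P_t,\quad l_{t+1}\le f_t(I,x,c)\le u_{t+1},\quad g^I_t(I,x)\le\omega,\quad g_{t,j}(f_{t,j}(I,x,c))\le\omega\ \ (j\le m).
\]
Each linear inequality needs only its worst corner, so the LP has polynomial size. It is feasible by Conditions~\ref{c:dom} and~\ref{c:fun}. Let $\omega^*\ge0$ be its value.

If $\omega^*=0$, interpolate linearly between $x_t^l$ and $x_t^u$. By convexity this policy keeps $I_t\in[l_t,u_t]$ and has cost zero. We return it with $v=0$.

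Otherwise $\omega^*\ge2^{-\poly(L)}$. Suppose that each endpoint of each noise interval is moved inward by at most a fraction $r$ of the length of the interval. This changes only the right-hand side of the LP, by at most $r\,2^{\poly(L)}$. By weak duality with a fixed optimal dual solution, we can compute $r\in[2^{-\poly(L)},1/2]$ such that every such perturbed LP has value at least $\omega^*/2$.

For each noise component, consider the two events in the definition of thick ends, with this $r$. Use the conditional means of the component on these events as its new endpoints. Take any policy, with expected cost $C$. For each way of choosing one event per component of $D_1,\dots,D_{t-1}$, take the conditional mean of $(I_t,x_t)$ given the chosen events. These means lie in $P_t$. By independence, they obey the dynamics with the noise at the new corners.

Every conditioning event has probability at least $q=(\gamma r^\kappa)^{T\ell}$. By Jensen's inequality and nonnegativity, each cost term evaluated at the conditional means is at most $C/q$. Let $l_t$ and $u_t$ be the smallest and largest conditional means of $I_t$, and let $x^l_t,x^u_t$ be the corresponding mean actions. This is feasible for the perturbed LP with $\omega=C/q$. Hence $z^*\ge q\omega^*/2\ge2^{-\poly(L)}$. Prop.~\ref{p:main}, with accuracy $\eps/2$ and $\delta\le\eps q\omega^*/4$, now gives $v\le(1+\eps)z^*$.
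\end{proof}

Explicit costs are necessary here, for a reason similar to the impossibility results of \cite{HN22}. Finitely many rational value queries cannot distinguish $g(I)=(I^2-2)^2$ on $[1,2]$ from $\max\{g,\mu\}$, where $\mu>0$ is the smallest answer received. The two functions have minima $0$ and $\mu$.

\section{Concluding remarks}\label{s:concl}

Unless P${}={}$NP, the largest state dimension that admits an FPTAS in this model is one for general bounded noise and two for smooth noise. Our planar scheme approximates the optimum for a given initial state. It does not produce a relative approximation of the whole value function, which \cite[Cor.~3.2]{HN19} rules out in general. We have not tried to minimize the degree of its running time.

Our reductions use events of exponentially small probability, as the model of \cite{HN19} permits. They therefore leave two narrower cases undecided: planar problems driven by fair coins, and problems with $d\ge3$ and purely Gaussian noise. The smooth noise in Theorem~\ref{t:hard}(b) is a mixture of two Gaussians.

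\appendix
\section{Proof of Theorem \ref{t:hard}(b) and (c)}\label{a:three}

We keep the notation $a_i,b,A,K$ of Sect.~\ref{s:hard}. Each item gets a block of three periods. The noise pattern $010$ in a block means that the item is skipped, and $101$ means that it is taken. The partial sum is stored on a cone over a parabola. After any other pattern, the controller may retreat to the apex of the cone.

\paragraph{Parameters.} Let $N$ be the least power of two above $A$, and let $\Theta=\{0,\dots,N-1\}$. Put
\[
T=3n,\quad \tau=\frac1{10n},\quad C=\frac{2K}\tau,\quad \omega_t=\tau^{-2(T+1-t)},\quad \nu=\frac\tau{9N^2\omega_1}.
\]
A small $\gamma\le1/(2T)$ is fixed at the end. Write $t=3(i-1)+j$ with $j\in\{1,2,3\}$. For the two \emph{branches} $\beta\in\{0,1\}$, define the following numbers.
\begin{center}
\begin{tabular}{cccccc}
\toprule
$j$ & $c_t$ & $(r_t^0,r_t^1)$ & $(h_t^0,h_t^1)$ & $(o_t^0,o_t^1)$ & $(e_t^0,e_t^1)$\\
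\midrule
1 & 1 & $(0,1)$ & $(1,1)$ & $(0,0)$ & $(2i-2,\,2i-1)$\\
2 & 2 & $(1,0)$ & $(\nu,1)$ & $(0,2N)$ & $(2i,\,2i-1)$\\
3 & 1 & $(0,1)$ & $(1,1)$ & $(0,2N)$ & $(2i,\,2i)$\\
\bottomrule
\end{tabular}
\end{center}
Let $\omega_t^\beta=\omega_t$ if $r_t^\beta=1$, and $\omega_t^\beta=\tau\omega_t$ otherwise. Then $\omega^\beta_t\ge1$ and $\omega_t^\beta\ge9\omega_{t+1}$.

Let $\xi_t\in\{0,1\}$ be independent, with $\Pr(\xi_t=1)=\gamma^{c_t}$. The noise is $D_t=\xi_t+\zeta_t$. For (c) we take $\zeta_t=0$. For (b) we take independent $\zeta_t\sim N(0,1/\kappa)$, so that $D_t-\E D_t$ is smooth.

The \emph{order} of a history $\xi_1,\dots,\xi_t$ is $\sum_{s\le t}c_s\xi_s$. A history of order $e$ has probability between $\gamma^e/2$ and $\gamma^e$. If it follows one of the two patterns in every earlier block, and the pattern $r^\beta$ in the current block, then its order is $e_t^\beta$.

\paragraph{Dynamics.} Define linear \emph{test functions} on $\R^3$, and points $M_t^\beta(\sigma)\in\R^3$, by
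\begin{align*}
\phi^\beta_{t,\theta}(w,s,q)&=\frac1{h_t^\beta}\Big(w-\omega_t^\beta\big[(\theta+o_t^\beta)^2w-2(\theta+o_t^\beta)s+q\big]\Big),\\
M_t^\beta(\sigma)&=h_t^\beta\,\big(1,\ \sigma+o_t^\beta,\ (\sigma+o_t^\beta)^2\big).
\end{align*}
Then $M_t^0=M_t^1$ when $j=1$, and in general
\begin{equation}\label{eq:test}
\phi^\beta_{t,\theta}\big(M_t^{\beta'}(\sigma)\big)=\frac{h_t^{\beta'}}{h_t^\beta}\Big(1-\omega_t^\beta\big(\theta+o_t^\beta-\sigma-o_t^{\beta'}\big)^2\Big).
\end{equation}
The state spaces are $[0,9N^2]^2\times\R$, and $I_1=0$. In period $t$ the controller picks $y_t\in[0,9N^2]^3$, except that $y_1=(1,0,0)$ is prescribed. The next state is $I_{t+1}=y_t-(0,0,h_t^0D_t/\omega_t)$. From the table,
\begin{equation}\label{eq:shift}
\phi^\beta_{t,\theta}(I_{t+1})=\phi^\beta_{t,\theta}(y_t)+\lambda_t^\beta D_t ,
\end{equation}
where $\lambda_t^\beta=1$ if $r_t^\beta=1$, and $0<\lambda_t^\beta\le\tau$ otherwise.

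\paragraph{Costs.} For $t<T$ and each $\beta$, we charge in period $t+1$ the \emph{penalty}
\begin{equation}\label{eq:pen}
C\gamma^{-e_t^\beta}\Big(\max_{\theta\in\Theta}\big[\phi^\beta_{t,\theta}(I_{t+1})-r_t^\beta-\phi^{\beta'}_{t+1,\theta'}(y_{t+1})\big]-2\tau\Big)^+ .
\end{equation}
If $j<3$, then $(\beta',\theta')=(\beta,\theta)$. If $j=3$, then $\theta'=\theta+\beta a_i$, and there is one penalty for each $\beta'\in\{0,1\}$. For $t=T$ and each $\beta$ we use the same expression, with the single value $\theta=b-\beta a_n$ and with the second test function replaced by $0$. The terminal cost is $1$ plus these two penalties.

The maximum in \eqref{eq:pen} has exponentially many terms, so we represent it by reflections \cite{BN01,KP11}. The bracket is a quadratic polynomial in $\theta$ whose coefficients are affine in $(I_{t+1},y_{t+1})$. Let $m_k(\alpha,\alpha')$ be the maximum of $\alpha\theta^2+\alpha'\theta$ over integers $0\le\theta<2^k$, and put $c=2^k-1$. Replacing $\theta$ by $c-\theta$ adds $(c-2\theta)(c\alpha+\alpha')$ to this polynomial, and $c-2\theta>0$ for $\theta<2^{k-1}$. Hence $m_0=0$ and
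\[
m_k(\alpha,\alpha')=\min\{cu+m_{k-1}(\alpha,\alpha'-2u):\ u\ge0,\ u\ge c\alpha+\alpha'\}.
\]
Each maximum is thus the minimum of an affine function of $\log_2N$ extra action variables, under linear constraints. The coefficients $\alpha,\alpha'$ involve only the bounded coordinates $w$ and $s$, so the extra variables can be given bounds of polynomial bit length. Each period's cost is now a sum of at most four positive parts of affine functions. Conditions \ref{c:dom}--\ref{c:fun} therefore hold.

\paragraph{If the answer is yes.} Let $\sum_i\beta_ia_i=b$ and $\sigma_i=\sum_{k\le i}\beta_ka_k$. Let $\mathcal E_t$ be the event that $\xi_1,\dots,\xi_t$ follow the patterns $r^{\beta_1},r^{\beta_2},\dots$. Assume that some policy costs at most $K$, and set
\[
u_t=\E\big[\phi^{\beta_i}_{t,\sigma_{i-1}}(y_t)\mid\mathcal E_{t-1}\big]\quad(t\le T),\qquad u_{T+1}=0 .
\]
Then $u_1=1$. By \eqref{eq:shift} and independence, $\E[\phi^{\beta_i}_{t,\sigma_{i-1}}(I_{t+1})-r_t^{\beta_i}\mid\mathcal E_t]=u_t$. The event $\mathcal E_t$ has probability at least $\gamma^{e}/2$, where $e=e_t^{\beta_i}$. So one of the penalties \eqref{eq:pen} has expectation at least $\frac C2(u_t-u_{t+1}-2\tau)$. This forces $u_t-u_{t+1}\le3\tau$. Summing over $t$ gives $1\le9n\tau$, which is false. Hence $z^*\ge K$.

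\paragraph{If the answer is no.} Consider the following policy. It reads $\xi_t$ as $1$ if $D_t>1/2$, and as $0$ otherwise. Suppose that every completed block has followed one of the two patterns, with resulting subset sum $\sigma$, and that the current block has so far followed $r^\beta$. Then the policy plays $y_t=M_t^\beta(\sigma)$. In all other cases it plays $y_t=0$. The extra variables are chosen optimally.

\emph{Claim.} If $|D_s-\xi_s|\le\tau$ for all $s$, then a penalty with indices $(t,\beta)$ vanishes unless $\xi_1,\dots,\xi_t$ has order greater than $e_t^\beta$.

Write the bracket in \eqref{eq:pen} as $X+\Delta-X'$. Here $X=\phi^\beta_{t,\theta}(y_t)$, $X'$ is the value of the second test function, and $\Delta=\lambda_t^\beta D_t-r_t^\beta$. We always have $\Delta\le2\tau$, so the penalty vanishes if $X\le X'$ for all $\theta$. The following cases are exhaustive, and each uses \eqref{eq:test}.
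\begin{enumerate}
\item $y_t=0$. Then $X=X'=0$.
\item $y_t=M_t^\beta(\sigma)$ and $\xi_t=r_t^\beta$. For $t<T$,
\[
X=1-\omega_t^\beta(\theta-\sigma)^2\le1-\omega_{t+1}^{\beta'}(\theta-\sigma)^2=X' .
\]
For $t=T$ we have $\theta\ne\sigma$, because no subset sums to $b$. So $X\le0=X'$.
\item $y_t=M_t^\beta(\sigma)$, $\xi_t=1$ and $r_t^\beta=0$. The order is $e_t^\beta+c_t>e_t^\beta$.
\item $y_t=M_t^\beta(\sigma)$, $\xi_t=0$ and $r_t^\beta=1$. Here $X\le1$ and $\Delta\le\tau-1$. If $j>1$, then $X'=0$. If $j=1$, then $y_{t+1}=M_{t+1}^0(\sigma)$ and $X'\ge-9N^2\omega_1\nu=-\tau$. In both cases the bracket is at most $2\tau$.
\item $j\ge2$ and $y_t=M_t^{1-\beta}(\sigma)$. The square in \eqref{eq:test} is at least $N^2$, so $X\le0$. This suffices if $t=T$ or $y_{t+1}=0$. Otherwise the history still follows $r^{1-\beta}$. If $(j,\beta)=(2,1)$, its order is $e_t^0>e_t^1$. In the remaining cases $h_t^{1-\beta}\ge h_t^\beta$ and $h^0_{t+1}=h^1_{t+1}=1$, so
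\[
X\le1-\omega_t^\beta N^2\le1-\omega_{t+1}(3N)^2\le X' .
\]
\end{enumerate}
This proves the claim.

There are at most $4T$ penalties, and at most $2^T$ histories of each length. Every bracket is at most $M(1+|D_t|)$, where $M$ has polynomial bit length and does not depend on $\gamma$. On the event in the claim, the penalties therefore contribute at most $4T\cdot2^T\cdot3CM\gamma$ to the expected cost. We fix $\gamma$ so that this is at most $1/2$.

For (c), the noise dilated by $1+\tau$ is $\xi_t+\tau(\xi_t-\E\xi_t)$, which always satisfies the hypothesis of the claim. Since $1/(4T)\le\tau$, we get $z(1+\frac1{4T})\le z(1+\tau)\le2$.

For (b), the event $\|\zeta\|>\tau$ has probability at most $2Te^{-\kappa\tau^2/2}$. On this event the penalties total at most $4TCM\gamma^{-2n}(2+\|\zeta\|)$. By the Cauchy--Schwarz inequality, its contribution is at most $1/2$ for some $\kappa=O(n^3\log(1/\gamma))$, which can be written in unary. Hence $z^*\le2$. \qed

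\end{document}
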